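\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear hopping in the 3D Bose-Fermi-Hubbard model to all orders in the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interactions make the hopping of atoms in an optical lattice depend on the site occupations. This dependence has been obtained from low-order perturbation theory or numerically. Here we derive its asymptotically exact form for deep 3D lattices, with all Bloch bands included and at arbitrary interaction strength. The hopping factorizes into two single-site factors. Each is a power of the lattice depth, with an exponent fixed by the interaction energy of the hopping atom. For two atoms with equal trap frequencies we find this factor in closed form as a function of the scattering length, including unitarity, and for equal masses also its first finite-depth correction. For arbitrary fillings, masses and frequencies we give all on-site and hopping terms through second order in the scattering lengths, free of any cutoff. At leading order, a homogeneous repulsive fermionic background is found to enlarge the bosonic superfluid phase.
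\end{abstract}

\maketitle

\section{Introduction}

The standard Hubbard models of cold atoms \cite{Jaksch,Albus} keep only the lowest Bloch band and on-site interactions. Experiments resolve deviations from them, among these effective multi-body interactions \cite{Will} and a fermion-induced shift of the bosonic Mott insulator (MI) to superfluid (SF) transition \cite{Best}.

Mering and Fleischhauer \cite{MF} showed that a description of Bose-Fermi mixtures needs both higher bands and nonlinear, i.e., density-dependent, hopping. Their effective Hamiltonian is of second order in the interband couplings and keeps only the local ones. It also needs a band cutoff, because the sum over two-particle excitations diverges for a 3D contact interaction \cite{Johnson09}.

Later work followed two lines. The \emph{on-site interaction} is now known without a cutoff, from renormalized perturbation theory \cite{Johnson09,Johnson12,Perlin} and from the exact two-body problem \cite{Buechler,Adlong}. The best results for the \emph{hopping} are numerical. They come from fits to two-atom spectra in a double well \cite{Kestner} and from the dressed-band method \cite{Luehmann,Bissbort}, which J\"urgensen \emph{et al.} extended to mixtures \cite{Juergensen} (see \cite{Dutta} for a review). That method diagonalizes one site in a truncated Wannier basis and keeps the intersite couplings to first order, although they are not small for bands above the barrier. To our knowledge, no controlled analytic result for the hopping at strong interaction has been given.

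We derive one here, using the inverse lattice depth as the only small parameter. The main results are the general law \eqref{law}, the two-atom amplitudes \eqref{pair0} and \eqref{pair1}, and the second-order couplings \eqref{E2}--\eqref{Af}. We start from the surface formula of Bardeen and Herring \cite{Bardeen,Herring}. Rontani combined it with quasiparticle wave functions to describe the escape of interacting atoms from a 1D trap \cite{Rontani}, and its reduction to a tail coefficient is familiar from resonant charge exchange \cite{Smirnov}. A related two-potential method has been applied to Wannier functions in nonstandard Hubbard models \cite{Zendra}. Our derivations are asymptotic expansions, and a quoted error is the order of the first omitted term.

Section \ref{model} defines the model. Section \ref{hop} treats the hopping to all orders, and section \ref{eff} gives the effective Hamiltonian. The MI--SF transition is discussed in section \ref{trans}. The calculations are collected in the appendices.

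\section{Model}\label{model}

We consider bosons of mass $m_b$ and spin-polarized fermions of mass $m_f$, with
\begin{equation}
H=\sum_j\Big[\frac{\mathbf p_j^2}{2m_j}+V_j\sum_{i=1}^3\sin^2(kr_{j,i})\Big]+\sum_{j<l}W_{jl}.
\end{equation}
In explicit calculations $W_{jl}$ is the regularized contact interaction with scattering length $a_{bb}$ or $a_{bf}$. The general law holds for any short-range interaction. This matters for three or more strongly interacting atoms, where scattering lengths alone need not define the problem.

For each species let $s$ be the lattice depth in units of its recoil energy $E_{\rm rec}$. The frequency and oscillator length of a well are
\begin{equation}
\hbar\omega=2\sqrt s\,E_{\rm rec},\qquad k\ell=s^{-1/4}\equiv\epsilon .
\end{equation}
We expand in $\epsilon$ at fixed mass and frequency ratios, with the interaction fixed in oscillator units. Thus $a/\ell$ need not be small. Unless units are shown, $\hbar=\omega=\ell=1$ for the atom that hops.

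Let $\Psi_{n,m}$ be the real, normalized eigenstate of $n$ bosons and $m\in\{0,1\}$ fermions in one well, with the other wells filled up. Its interaction energy is $E(n,m)$. As in every single-band description, we assume that these states are nondegenerate, even under reflections, and not resonant with discarded states. This excludes the crossings with center-of-mass excited molecules \cite{Kestner}.

\section{Nonlinear hopping to all orders}\label{hop}

\subsection{General law}

A boson leaving the state $\Psi_{n,m}$ is characterized by an energy and a quasiparticle orbital,
\begin{align}
\nu&=E(n,m)-E(n-1,m),\\
\phi(\mathbf r)&=\int{\rm d}\mathbf X\,\Psi_{n-1,m}(\mathbf X)\Psi_{n,m}(\mathbf X,\mathbf r).\label{dyson}
\end{align}
Here $\mathbf X$ stands for the other atoms. The definitions for a fermion are analogous. Under the barrier, $\phi$ obeys the single-particle Schr\"odinger equation at an energy $\nu$ above the ground level. This corresponds to the noninteger band index
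\begin{equation}
\alpha=\nu+\frac{\nu(\nu+1)}{4\sqrt s}.\label{alpha}
\end{equation}
The tail of $\phi$ is therefore fixed up to a coefficient $K$. For $s\to\infty$ this coefficient tends to its value in a harmonic trap, where
\begin{equation}
\phi(\mathbf r)\simeq K\,\pi^{-3/4}(\sqrt2\,r)^\nu e^{-r^2/2}\qquad(r\gg1).
\end{equation}
Its definition at finite depth is given in appendix \ref{appA}.

That appendix shows that a boson hops from site $\mathbf j$ to a neighbor $\mathbf i$ with the matrix element
\begin{equation}
-J\sqrt{n_{\mathbf j}(n_{\mathbf i}+1)}\;A(n_{\mathbf j},m_{\mathbf j})\,A(n_{\mathbf i}+1,m_{\mathbf i}),\label{fact}
\end{equation}
where $J$ is the exact single-particle hopping and
\begin{equation}
A=K\,(8\sqrt s)^{\alpha/2}\Big[1-\frac{3\nu^2+7\nu}{16\sqrt s}+O\Big(\frac{\ln s}{s}\Big)\Big].\label{law}
\end{equation}
All higher bands and all orders of the interaction enter through the two single-well numbers $\nu$ and $K$.

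Interactions thus change the hopping only by a power of the lattice depth. In Ref.~\cite{Luehmann}, individual multi-orbital contributions were found to grow exponentially with the depth and to compensate each other to a large extent. By Eq.~\eqref{law}, exponentially growing contributions must cancel in a complete treatment.

\subsection{Two atoms at arbitrary scattering length}

Let atom 1 hop away from atom 2, with equal trap frequencies, total mass $M$, reduced mass $m_R$ and scattering length $a$. With $y=\sqrt{\hbar/m_R\omega}/a$, the interaction energy $\nu_0$ in a harmonic trap solves \cite{Busch}
\begin{equation}
y=Y(\nu_0),\qquad Y(\nu)=\frac{2\,\Gamma(-\frac\nu2)}{\Gamma(-\frac{1+\nu}2)}.
\end{equation}
In terms of the digamma function $\psi$, define
\begin{equation}
\beta(\nu)=-\frac{Y'}{Y}=\frac12\Big[\psi\Big(-\frac\nu2\Big)-\psi\Big(-\frac{1+\nu}2\Big)\Big].
\end{equation}
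Appendix \ref{appB} gives, for any mass ratio,
\begin{equation}
A^2=\frac{\Gamma(-1-\nu_0)}{\beta(\nu_0)}\Big(\frac{8m_2\sqrt s}{M}\Big)^{\nu_0},\label{pair0}
\end{equation}
with relative error $O(\ln s/\sqrt s)$.

For equal masses we also obtain the next order. The anharmonic energy shift, treated perturbatively in Ref.~\cite{Mentink}, has the closed form
\begin{equation}
\nu=\nu_0-\frac{1}{160\sqrt s}\Big[12\nu_0^2+76\nu_0+\frac{6\nu_0+29}{\beta(\nu_0)}\Big].\label{nu1}
\end{equation}
The hopping factor, with relative error $O(\ln s/s)$, is
\begin{multline}
A^2=-\frac{{\rm d}\nu}{{\rm d}y}\,\frac{\Gamma(-\alpha/2)^2}{2\sqrt\pi}\,(2\sqrt s)^\alpha\\
\times\Big[1-\frac{22\nu^2+28\nu+15+8\nu^2(\nu+1)\beta(\nu)}{96\sqrt s}\Big].\label{pair1}
\end{multline}
The factor $-{\rm d}\nu/{\rm d}y$ is proportional to Tan's contact \cite{Tan,Werner}. A measurement of the on-site energy as a function of $a$ therefore also determines the nonlinear hopping.

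The product $JA^2$ is directly observable. It is the hopping amplitude of a single atom in a fermionic band insulator, and half that of an extra boson in a unit-filling MI. At unitarity on the lower branch, $\nu_0=-1$, Eqs.~\eqref{nu1} and \eqref{pair1} give
\begin{equation}
A^2=\frac1{4\sqrt s}\Big[1+\frac{48\ln(8e^\gamma\sqrt s)-23}{120\sqrt s}+\dots\Big],
\end{equation}
where $\gamma$ is Euler's constant.

For weak interaction, with $\Lambda=\ln(2e^\gamma\sqrt s)$,
\begin{equation}
\ln A^2=\nu\Big[\Lambda+\frac{2\Lambda-7}{8\sqrt s}\Big]+O(\nu^2).\label{weak}
\end{equation}
This limit tests the expansion, because it must reproduce the lowest-band nonlinear hopping computed with exact Wannier functions \cite{MF}. At $s=20$ the exact coefficient of $\nu$ is $2.70$ (appendix \ref{appB}). Equation \eqref{weak} gives $2.73$, and $\Lambda$ alone gives $2.77$. Gaussian Wannier functions, whose incorrect tails cause large errors \cite{MF}, are never used under the barrier.

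\section{Effective single-band Hamiltonian}\label{eff}

By Eq.~\eqref{fact}, the Hamiltonian to first order in tunneling and to all orders in the interaction is
\begin{gather}
\hat H^{\rm eff}=\sum_{\mathbf j}E(\hat n_{\mathbf j},\hat m_{\mathbf j})-\sum_{\langle\mathbf i\mathbf j\rangle}\big(J\hat B_{\mathbf i}^\dagger\hat B_{\mathbf j}+\widetilde J\hat F_{\mathbf i}^\dagger\hat F_{\mathbf j}\big),\label{Heff}\\
\hat B=\hat b\,A_b(\hat n,\hat m),\qquad \hat F=\hat f\,A_f(\hat n).\notag
\end{gather}
Here $\widetilde J$ is the single-fermion hopping. Pair hopping and off-site interactions require two barrier crossings and are exponentially smaller.

Equations \eqref{gen1} and \eqref{gen2} of appendix \ref{appC} determine all couplings through second order in the scattering lengths. They hold at leading order in $\epsilon$ for arbitrary masses and frequencies. We write them out for matched orbitals, $\ell_b=\ell_f=\ell$, as nearly realized with $^{87}$Rb and $^{40}$K in Ref.~\cite{Best}. Then $\lambda\equiv\omega_f/\omega_b=m_b/m_f$. The first-order pair energies are
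\begin{equation}
U=\frac{4\pi\hbar^2a_{bb}}{m_b(2\pi\ell^2)^{3/2}},\qquad V=\frac{2\pi\hbar^2a_{bf}}{m_R(2\pi\ell^2)^{3/2}}.
\end{equation}
With $u=U/\hbar\omega_b$ and $v=V/\hbar\omega_b$ we find
\begin{widetext}
\begin{align}
\frac{E(n,m)}{\hbar\omega_b}&=\big[u-\eta(1)u^2\big]\frac{n(n-1)}2+\big[v-\eta(\lambda)v^2\big]nm-\kappa\,n(n-1)\Big[(n-2)u^2+2muv+\frac{mv^2}\lambda\Big],\label{E2}\\
\ln A_b^2&=\Lambda\nu_b-\zeta(1)(n-1)u^2-\zeta(\lambda)mv^2+(n-1)\Big[(\kappa_2-2\kappa_1)(n-2)u^2+2(\kappa_2-\kappa_1)muv-2\kappa_1\frac{mv^2}\lambda\Big],\label{Ab}\\
\ln A_f^2&=\Lambda\nu_f-\zeta(1/\lambda)\frac{nv^2}{\lambda^2}+n(n-1)\Big[\kappa_2\frac{v^2}{\lambda^2}-2\kappa_1\frac{uv}\lambda\Big].\label{Af}
\end{align}
\end{widetext}
Here $\hbar\omega_b\nu_b=E(n,m)-E(n-1,m)$ and $\hbar\omega_f\nu_f=E(n,1)-E(n,0)$. The constants are
\begin{equation}
\kappa=0.2240,\qquad\kappa_1=0.1665,\qquad\kappa_2=0.1426 .
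\end{equation}
The functions $\eta$ and $\zeta$ are the finite one-dimensional integrals \eqref{eta} and \eqref{zeta}, with $\eta(1)=\ln2-1$ and $\zeta(1)=\ln2-\frac12\ln^22$.

For $m=0$, Eq.~\eqref{E2} reproduces the known two- and three-body energies \cite{Johnson09,Johnson12}. Equations \eqref{Ab} and \eqref{Af} replace the truncated band sums for the hopping in Ref.~\cite{MF}. They include the nonlocal interband couplings and the change of normalization of the on-site states, which are omitted there.

\section{Shift of the bosonic MI--SF transition}\label{trans}

We compare pure bosons, $m=0$, with bosons in a fermionic band insulator, $m=1$. Because the hopping factorizes, it can be decoupled in $\langle\hat B\rangle$ without the additional approximation on occupations used for this step in Ref.~\cite{Luehmann}. Let $\mu_n=E(n,m)-E(n-1,m)$ and $A_n=A_b(n,m)$. Second-order perturbation theory in $\langle\hat B\rangle$ gives the mean-field boundary of the $n$-th lobe at chemical potential $\mu$,
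\begin{equation}
\frac1{6J}=\frac{(n+1)A_{n+1}^2}{\mu_{n+1}-\mu}+\frac{nA_n^2}{\mu-\mu_n}.
\end{equation}
Minimizing the right-hand side over $\mu$ locates the tip at
\begin{equation}
\mu_{n+1}-\mu_n=6J\big(\sqrt n\,A_n+\sqrt{n+1}\,A_{n+1}\big)^2 .
\end{equation}

The leading shift does not require mean-field theory. Expand Eqs.~\eqref{E2} and \eqref{Ab} to first relative order in the scattering lengths at fixed $V/U$. The fermions then multiply the hopping by $1+\Lambda v$ and the boson-boson interaction by $1-4\kappa v-2\kappa v^2/\lambda u$. Both factors are independent of $n$. The purely bosonic corrections are the same for $m=0$ and $m=1$ and drop out of the difference. Since $U/J\propto e^{2\sqrt s}$ in a deep lattice, the critical depth of every lobe moves by
\begin{equation}
\delta s_c=\frac1{2E^b_{\rm rec}}\Big[(\Lambda+4\kappa)V+2\kappa\frac{m_f}{m_b}\frac{V^2}U\Big].\label{shift}
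\end{equation}

For $V>0$ every term is positive, so repulsion enlarges the superfluid phase. In Ref.~\cite{MF}, higher bands were instead found to oppose the nonlinear hopping for repulsive interactions. In the arXiv version of that work, the $V^2$ part of the boson-boson-fermion coupling has a positive sign. This term describes a virtual excitation of the fermion and is a sum of squares over negative energy denominators. It is therefore negative with exact Wannier functions as well. Within the range of Eq.~\eqref{shift}, the observed loss of coherence for repulsion \cite{Best} needs another cause, such as heating or redistribution in the trap \cite{Cramer,Snoek}.

For attraction, take $^{87}$Rb--$^{40}$K with $a_{bb}=102\,a_0$, $a_{bf}=-300\,a_0$, $s=14$ and $U=0.43E^b_{\rm rec}$. Equation \eqref{shift} gives $\delta s_c\approx-2.5$, compared with $-3$ to $-4$ in Ref.~\cite{Juergensen}. Here $v\approx-0.27$, so the leading-order shift is only an estimate at these parameters.

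\section{Summary and outlook}

We have derived the occupation-dependent hopping in a deep 3D lattice without truncating the bands or expanding in the interaction. It is a product of two site factors, each determined by a removal energy and a tail coefficient. For two atoms with equal frequencies, the factor is known in closed form from weak coupling to unitarity. For equal masses its relative error is $O(\ln s/s)$, and it applies equally to two bosons and to two fermions of opposite spin. For general mixtures we obtained all couplings through second order.

The law \eqref{law} also covers strongly interacting clusters of three or more atoms and pairs with unequal frequencies, but we have no closed form for their $\nu$ and $K$. A few-body calculation in a single well would supply these two numbers, and with them the Hamiltonian \eqref{Heff}.

\appendix

\section{Tunneling amplitude}\label{appA}

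\emph{Surface formula.} Label the atoms, and let atom 0 cross the barrier at $x_B=\pi/2\epsilon$. The initial and final states $\Psi_I$ and $\Psi_F$ are products of single-well states, with energies $E_I$ and $E_F$. The function $\Psi_I$ solves the full Schr\"odinger equation for $x_0<x_B$, and $\Psi_F$ does so for $x_0>x_B$. The exceptions are configurations in which a second atom has left its well, and these give exponentially small relative corrections. Green's identity on $x_0>x_B$ yields \cite{Bardeen,Herring}
\begin{equation}
\langle\Psi_F|H-\tfrac{E_I+E_F}2|\Psi_I\rangle=-t+(E_F-E_I)\frac{O_>-O_<}2.
\end{equation}
Here $O_\gtrless$ are the overlaps of $\Psi_F$ and $\Psi_I$ in the two half-spaces. After integration over the other atoms, the surface term is
\begin{equation}
t=\frac12\int_{x=x_B}\!\!{\rm d}^2r_\perp\,(\phi_L\partial_x\phi_R-\phi_R\partial_x\phi_L),\label{flux}
\end{equation}
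with $\phi_{L,R}$ the orbitals \eqref{dyson} of the two wells.

The term proportional to $E_F-E_I$ is removed by rotating the orthogonalized states through the angle $(O_>-O_<)/2$. This generates only terms of second order in tunneling, and it fixes the choice of basis on which nonresonant amplitudes depend. Symmetrization adds the factor $\sqrt{n_{\mathbf j}(n_{\mathbf i}+1)}$.

\emph{Tail of the orbital.} The 1D single-well Hamiltonian is $a^\dagger a+\frac12-\epsilon^2x^4/6+O(\epsilon^4)$. A unitary $\mathcal U=e^{\epsilon^2\mathcal D}$, with $\mathcal D$ a quartic polynomial in $a$ and $a^\dagger$, transforms it into $e(a^\dagger a)$, where
\begin{equation}
e(N)=N+\tfrac12-\tfrac{\epsilon^2}8(2N^2+2N+1)+O(\epsilon^4).
\end{equation}
Its eigenfunctions are $\chi_N=\mathcal U|N\rangle$. Equation \eqref{alpha} solves $e(\alpha)-e(0)=\nu$.

Project the Schr\"odinger equation of $\Psi_{n,m}$ on $\Psi_{n-1,m}$. With $h$ the 3D single-particle Hamiltonian,
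\begin{equation}
[h-3e(0)-\nu]\phi=\sigma\equiv-\int{\rm d}\mathbf X\,\Psi_{n-1,m}\sum_lW_{0l}\Psi_{n,m}.\label{src}
\end{equation}
The source $\sigma$ requires a second atom near $\mathbf r$ and is negligible under the barrier. There, the component of $\phi$ in the transverse ground state is $Kf_\alpha(x)$. Here $f_\alpha$ is the decaying solution that equals $\mathcal U\pi^{-1/4}D_\alpha(\sqrt2x)$ near the well, and $D_\alpha$ is the parabolic cylinder function. This defines $K$.

\emph{Flux.} With $\theta=\epsilon x$, the WKB solution that matches $D_\alpha(\sqrt2x)\simeq(\sqrt2x)^\alpha e^{-x^2/2}$ is
\begin{equation}
f_\alpha\simeq\Big(\frac{2\sqrt2}\epsilon\tan\frac\theta2\Big)^{\alpha}\frac{e^{-(1-\cos\theta)/\epsilon^2}}{\pi^{1/4}\cos(\theta/2)}.
\end{equation}
At $x_B$ the flux $j(\alpha)=-f_\alpha f_\alpha'$ is therefore
\begin{equation}
j(\alpha)=\frac{2e^{-2/\epsilon^2}}{\sqrt\pi\,\epsilon}\Big(\frac8{\epsilon^2}\Big)^{\alpha}\big[1+\epsilon^2P(\alpha)+O(\epsilon^4)\big].
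\end{equation}
The function $P$ is a polynomial, because the WKB recursion, the asymptotic series of $D_\alpha$ and the action of $\mathcal D$ all have coefficients polynomial in $\alpha$. It is thus fixed by its values at the integers. There $f_N=\sqrt{N!}\,\chi_N$, so $4j(N)/N!$ is the width of band $N$. In units of $E_{\rm rec}$, this width is \cite{DLMF}
\begin{equation}
\frac{16s^{3/4}e^{-2\sqrt s}}{\sqrt\pi}\frac{(8\sqrt s)^N}{N!}\Big[1-\frac{6N^2+14N+7}{16\sqrt s}+O(s^{-1})\Big].
\end{equation}
Hence $P(\alpha)-P(0)=-(3\alpha^2+7\alpha)/8$.

At $x_B$ we have $-f_\alpha'/f_\alpha=1/\epsilon+O(\epsilon)$. The arithmetic and geometric means of this quantity for the two wells thus agree to relative order $\epsilon^4$, and Eq.~\eqref{flux} becomes
\begin{equation}
t=K_LK_R\sqrt{j(\alpha_L)j(\alpha_R)}\,[1+O(\epsilon^4)].
\end{equation}
By parity, the other transverse components carry at least two quanta. Their index is lower by at least two, so they also contribute $O(\epsilon^4)$. With $J=j(0)$ we obtain Eqs.~\eqref{fact} and \eqref{law}.

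\emph{Formula for $K$.} Let $\phi_N$ and $\sigma_N$ be the components of $\phi$ and $\sigma$ along $\chi_N\chi_0\chi_0$, and define
\begin{equation}
\Phi(z)=\sum_N\frac{\phi_Nz^N}{\sqrt{N!}},\qquad\Sigma(z)=\sum_N\frac{\sigma_Nz^N}{\sqrt{N!}}.
\end{equation}
These are coherent-state transforms in the frame $\mathcal U$, with kernel $\pi^{-1/4}\exp(-z^2/2+\sqrt2zx-x^2/2)$. For $z\to\infty$ the integral for $\Phi$ concentrates at $x=z/\sqrt2$, so $\Phi\simeq Kz^\alpha$.

Equation \eqref{src} reads $[e(z\partial_z)-e(\alpha)]\Phi=\Sigma$. To order $\epsilon^2$ this is
\begin{equation}
(z\partial_z-\alpha)\Phi=\big[1+\tfrac{\epsilon^2}4(z\partial_z+\alpha+1)\big]\Sigma .
\end{equation}
Multiply by $z^{-\alpha-1}$ and integrate. Integration by parts replaces $z\partial_z$ by $\alpha$ on the right, and
\begin{equation}
K=\Big[1+\frac{\epsilon^2}4(2\alpha+1)\Big]\int_0^\infty{\rm d}z\,z^{-\alpha-1}\Sigma(z).\label{mellin}
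\end{equation}
For $\alpha>0$ the integral is defined by analytic continuation, since $\Phi$ is a power series at $z=0$.

\section{Two-atom problem}\label{appB}

Let $\mathbf R$ and $\boldsymbol\rho$ be the center-of-mass and relative coordinates, each in units of its own oscillator length. With $H_0$ the noninteracting Hamiltonian, the contact interaction means
\begin{equation}
(H_0-E)\Psi=S(\mathbf R)\delta(\boldsymbol\rho),\quad\Psi=\frac{S(\mathbf R)}{2\pi}\Big(\frac1\rho-y\Big)+O(\rho).\label{BP}
\end{equation}
Green's identity for two nearby values of $y$ gives \cite{Tan,Werner}
\begin{equation}
\int{\rm d}^3R\,S^2=-2\pi\,{\rm d}\nu/{\rm d}y.\label{tan}
\end{equation}

\emph{Leading order.} In the harmonic well $\Psi=S_0\,\Omega(\mathbf R)g_\nu(\rho)$ \cite{Busch}. Here $\Omega$ is the oscillator ground state. The function $g_\nu$ is the oscillator Green function at energy $\nu+\frac32$ with its source at the origin, and its regular part there is $G(\nu)=-Y(\nu)/2\pi$.

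Since $a_1=\sqrt{m_1/M}\,a_R+\sqrt{m_2/M}\,a_\rho$, the transform of the source is
\begin{equation}
\Sigma(z)=S_0\,\pi^{-3/4}e^{-m_2z^2/2M}.\label{Sig0}
\end{equation}
Equations \eqref{mellin} and \eqref{tan} then give
\begin{equation}
K^2=-\frac{{\rm d}\nu}{{\rm d}y}\frac{\Gamma(-\nu/2)^2}{2\sqrt\pi}\Big(\frac{m_2}{2M}\Big)^\nu .
\end{equation}
Inserting $-{\rm d}\nu/{\rm d}y=1/(\beta Y)$ and using the duplication formula for $\Gamma$ yields Eq.~\eqref{pair0}.

\emph{Matrix elements.} For equal masses the anharmonic perturbation is
\begin{equation}
-\frac{\epsilon^2}{12}\sum_{i=1}^3\big(R_i^4+6R_i^2\rho_i^2+\rho_i^4\big).\label{anh}
\end{equation}
All required matrix elements follow from three identities:
\begin{gather}
\langle g_{\nu'}|g_\nu\rangle=\frac{G(\nu)-G(\nu')}{\nu-\nu'},\quad G(\nu-2)=\frac{\nu\,G(\nu)}{\nu+1},\notag\\
\rho^2g_\nu=\big(\nu+\tfrac32\big)g_\nu-\tfrac{\nu+1}2g_{\nu-2}-\tfrac{\nu+2}2g_{\nu+2}.
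\end{gather}
The first is the resolvent identity, and the second follows from the definition of $Y$. The third is the Laguerre recursion applied to $g_\nu=\pi^{-3/2}e^{-\rho^2/2}\sum_lL_l^{(1/2)}(\rho^2)/(2l-\nu)$. With $G'=-\beta G$ they give
\begin{align}
\langle g_{\nu-2}|g_\nu\rangle&=\frac G{2(\nu+1)},\notag\\
\langle g_{\nu-2}|\rho^2|g_\nu\rangle&=G\Big[\frac{2\nu-1}{8(\nu+1)}+\frac{\nu\beta}2\Big],
\end{align}
and, in the normalized state,
\begin{align}
\langle\rho^2\rangle&=\nu+\frac32+\frac1{2\beta},\notag\\
\langle\rho^4\rangle&=\frac32\nu(\nu+3)+\frac{15}4+\frac{3(2\nu+3)}{8\beta}.
\end{align}
The expectation value of \eqref{anh} is $-\frac{\epsilon^2}{12}\big(\frac94+3\langle\rho^2\rangle+\frac35\langle\rho^4\rangle\big)$. Subtracting its noninteracting value $-\frac34\epsilon^2$ gives Eq.~\eqref{nu1}.

\emph{Source at first order.} The perturbation admixes center-of-mass states with two or four quanta along one axis. Call their source amplitudes $S_2$ and $S_4$.

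The four-quantum state is reached only through $\langle4|R_i^4|0\rangle=\sqrt6/2$, which leaves $g_\nu$ unchanged. Hence $S_4=\epsilon^2\sqrt6\,S_0/96$.

In the two-quantum channel the relative motion has index $\nu-2$. It is driven by
\begin{equation}
w=\frac{\epsilon^2S_0}{12\sqrt2}(3+6\rho_i^2)g_\nu .
\end{equation}
The boundary condition \eqref{BP} requires $S_2G(\nu-2)+\langle g_{\nu-2}|w\rangle=S_2G(\nu)$. The angular average replaces $\rho_i^2$ by $\rho^2/3$, so
\begin{equation}
S_2=\frac{\epsilon^2CS_0}{12\sqrt2},\qquad C=\frac{2\nu+5}4+\nu(\nu+1)\beta .
\end{equation}
Altogether,
\begin{equation}
\frac S{S_0\Omega}=1+\epsilon^2\sum_i\Big[\frac{C(2R_i^2-1)}{24}+\frac{4R_i^4-12R_i^2+3}{192}\Big].\label{S1}
\end{equation}
Equation \eqref{tan} still determines $S_0^2$, up to $O(\epsilon^4)$.

\emph{Tail coefficient at first order.} With $\mathbf r=\mathbf R/\sqrt2$ and $x=r_1$,
\begin{equation}
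\sigma_N=\int{\rm d}^3R\,S(\mathbf R)\,\chi_N(x)\chi_0(x)\,\chi_0^2(r_2)\,\chi_0^2(r_3).
\end{equation}
The leading values $\sigma_N^{(0)}$ are read off from Eq.~\eqref{Sig0} and vanish for odd $N$. Differentiating $\int H_Ne^{-bx^2}{\rm d}x\propto b^{-(N+1)/2}(b-1)^{N/2}$ at $b=2$ gives the normalized moments of the leading integrand,
\begin{equation}
\overline{x^2}=\frac{1-N}4,\qquad\overline{x^4}=\frac{N^2-8N+3}{16}.
\end{equation}
The transverse moments are those with $N=0$. Write $\sigma_N=\sigma_N^{(0)}[1+\epsilon^2\Pi(N)]$. There are three contributions to $\Pi$.
\begin{enumerate}
\item The correction of $\chi_N$ gives
\begin{multline*}
\frac16\sum_{N'\ne N}\frac{\langle N'|x^4|N\rangle}{N'-N}\frac{\sigma^{(0)}_{N'}}{\sigma^{(0)}_N}
=\frac16\Big[\frac{(N+1)(N+3)}{64}\\-\frac{(2N+3)(N+1)}8+\frac{N(2N-1)}2-\frac{N(N-2)}4\Big],
\end{multline*}
for $N'-N=4,2,-2,-4$ in this order. The sum is $(11N^2-12N-7)/128$.
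\item Each of the five factors $\chi_0$ has the relative correction $\epsilon^2(r_i^4/24+r_i^2/8-3/32)$. Together they give $(N^2-20N-105)/384$.
\item The source \eqref{S1} gives $N(N-2)/192-CN/24$.
\end{enumerate}
The total is
\begin{equation}
\Pi(N)=\frac{6N^2-10N-21}{64}-\frac{CN}{24}.
\end{equation}
In $\Sigma$ the index $N$ acts as $z\partial_z$, which Eq.~\eqref{mellin} replaces by $\alpha$. Combining Eqs.~\eqref{law} and \eqref{mellin}, the coefficient of $\epsilon^2$ in the bracket of Eq.~\eqref{pair1} is
\begin{multline}
2\Pi(\nu)+\frac{2\nu+1}2-\frac{3\nu^2+7\nu}8\\
=-\frac{22\nu^2+28\nu+15+8\nu^2(\nu+1)\beta}{96},
\end{multline}
as stated.

\emph{Checks.} For $a\to0$, Eq.~\eqref{nu1} gives $\nu=\nu_0(1-\frac{21}{32}\epsilon^2)$, in agreement with the anharmonic correction of $(\int\chi_0^4)^3$. In Eq.~\eqref{pair1} the corrections then add up to $\frac{21}{32}-\frac12-\frac{15}{96}=0$, so that $A\to1$ as required.

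At any depth, the coefficient of $\nu$ in $\ln A^2$ is $2X\hbar\omega/JU$, where $X$ is the lowest-band nonlinear hopping amplitude. Expanding the band-edge Mathieu functions at $q=s/4$ in Wannier functions gives, to first order in tunneling,
\begin{equation}
\frac{8X}U=\frac{\int({\rm se}_1^4-{\rm ce}_0^4)}{\int({\rm se}_1^4+{\rm ce}_0^4)}.
\end{equation}
The tabulated Fourier coefficients and characteristic values for $q=5$ \cite{AS} give $8X/U=3.005\times10^{-3}$ and $4J=9.965\times10^{-3}E_{\rm rec}$. This yields the value $2.70$ quoted in section \ref{hop}.

\section{Second-order couplings}\label{appC}

We work in the harmonic well. Let $H_+$ and $H_-$ be the Hamiltonians with and without the hopping atom 0, with zero-point energies removed. Let $|0\rangle$ be the noninteracting ground state and $Z_\pm=\langle0|e^{-2TH_\pm}|0\rangle$. Order by order in the interaction,
\begin{equation}
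\Phi(z)=\lim_{T\to\infty}\frac{\langle0|e^{-TH_-}e^{za}e^{-TH_+}|0\rangle}{\sqrt{Z_+Z_-}},
\end{equation}
where $a$ acts on the $x$ motion of atom 0. Commuting $e^{za}$ to the right displaces this atom in imaginary time, $x_0(t)\to x_0(t)+ze^t/\sqrt2$. For $z\to\infty$ the displacement switches off its interactions before $t=0$, so they may be extended to all $t$.

We expand $\ln\Phi$ in cumulants. The coordinates are Gaussian, with $\langle x_j(\tau)x_j(0)\rangle=\frac12\ell_j^2e^{-\omega_j\tau}$. For a pair $p=(j,l)$ define
\begin{equation}
\ell_p^2=\ell_j^2+\ell_l^2,\qquad U_p=\frac{2\pi a_p}{m_{R,p}(\pi\ell_p^2)^{3/2}}.
\end{equation}
Set $q_p=1/(2\ell_p^2)$ if $p$ contains atom 0, and $q_p=0$ otherwise. The relative coordinates of two pairs have the correlation coefficient
\begin{equation}
c=\frac1{\ell_p\ell_{p'}}\sum_{j\in p\cap p'}\ell_j^2e^{-\omega_j\tau}.
\end{equation}
Averages of contact interactions are Gaussian probability densities:
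\begin{gather}
\langle W_p(t)\rangle=U_p\exp(-q_pz^2e^{2t}),\notag\\
\langle W_p(t+\tfrac\tau2)W_{p'}(t-\tfrac\tau2)\rangle=\frac{U_pU_{p'}\exp(-Q_cz^2e^{2t})}{(1-c^2)^{3/2}},\notag\\
Q_c=\frac{q_pe^\tau+q_{p'}e^{-\tau}-2c\sqrt{q_pq_{p'}}}{1-c^2}.
\end{gather}
The disconnected part is obtained by setting $c=0$.

The denominator $\sqrt{Z_+Z_-}$ cancels all terms without atom 0. From every other term it subtracts the value at $z=0$ for $t<0$. Each $t$ integral thus has the form
\begin{equation}
\int{\rm d}t\,\big[e^{-Qz^2e^{2t}}-\Theta(-t)\big]=-\ln z-\tfrac12(\gamma+\ln Q).
\end{equation}
Comparing with $\ln\Phi=\nu\ln z+\ln K$ gives
\begin{equation}
\nu={\sum_p}'U_p-{\sum_{p,p'}}'U_pU_{p'}\int_0^\infty\!{\rm d}\tau\Big[\frac1{(1-c^2)^{3/2}}-1\Big],\label{gen1}
\end{equation}
\begin{multline}
\ln K^2=\gamma\nu+{\sum_p}'U_p\ln q_p\\
-{\sum_{p,p'}}'U_pU_{p'}\int_0^\infty\!{\rm d}\tau\Big[\frac{\ln Q_c}{(1-c^2)^{3/2}}-\ln Q_0\Big].\label{gen2}
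\end{multline}
The double sums are over ordered pairs $(p,p')$, and the prime requires atom 0 to occur.

For $p=p'$ the integrands have a $\tau^{-3/2}$ singularity. It is the free relative propagator, whose time integral is the $1/\rho$ term that the regularized contact interaction removes. These integrals are therefore finite parts (f.p.), with the $\tau^{-3/2}$ term subtracted.

For matched orbitals, $q_p=\frac14$ whenever $p$ contains atom 0. By Eq.~\eqref{law}, $\ln A^2$ then equals $\Lambda\nu$ plus the last term of Eq.~\eqref{gen2} with $Q$ replaced by $4Q$. Let $d=e^{-2\tau}/4$ and
\begin{align}
\kappa&=\int_0^\infty\!{\rm d}\tau\,\big[(1-d)^{-3/2}-1\big],\notag\\
\kappa_1&=-\int_0^\infty\!{\rm d}\tau\,(1-d)^{-3/2}\ln(1-d),\\
\kappa_2&=\frac{\pi^2}{24}-\kappa_1-\int_0^\infty\!{\rm d}\tau\,\tau\big[(1-d)^{-3/2}-1\big].\notag
\end{align}
The quoted values follow from the power series in $d\le\frac14$. Three types of terms occur.
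\begin{enumerate}
\item The pairs share only an atom $j\ne0$. Then $c=e^{-\omega_j\tau}/2$ and $4Q_c=e^{\pm\tau}/(1-c^2)$. The two orderings together contribute $2\kappa/\omega_j$ to the integral for $\nu$, and $2\kappa_1/\omega_j$ to that for $\ln A^2$.
\item The pairs share only atom 0. Then $c=e^{-\tau}/2$, $4Q_c=e^\tau/(1-c^2)$ and $4Q_0=e^\tau(1+e^{-2\tau})$. For each ordering the two integrals are $\kappa$ and $-\kappa_2$.
\item The pairs coincide. Then $c=(e^{-\tau}+e^{-\lambda\tau})/2$, with $\lambda$ the frequency of the partner in units of that of atom 0. The two integrals are
\begin{equation}
\eta(\lambda)={\rm f.p.}\!\int_0^\infty\!{\rm d}\tau\,\big[(1-c^2)^{-3/2}-1\big],\label{eta}
\end{equation}
\begin{multline}
\zeta(\lambda)=\int_0^\infty\!{\rm d}\tau\Big[\frac1{(1-c^2)^{3/2}}\ln\frac{2(\cosh\tau-c)}{1-c^2}\\-\ln(2\cosh\tau)\Big].\label{zeta}
\end{multline}
\end{enumerate}
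For a hopping boson, the total weights of the three types, including $1/\omega_j$ in the first, are
\begin{gather*}
(n-1)\big[(n-2)u^2+muv+mv^2/\lambda\big],\\
(n-1)\big[(n-2)u^2+2muv\big],\\
(n-1)u^2\ \text{ and }\ mv^2 .
\end{gather*}
For a hopping fermion they are $n(n-1)uv/\lambda$, $n(n-1)v^2/\lambda^2$ and $nv^2/\lambda^2$. This gives Eqs.~\eqref{Ab} and \eqref{Af}. Summing $\nu_b$ over $n$ gives Eq.~\eqref{E2}.

For $\lambda=1$, the values $\eta(1)$ and $\zeta(1)$ follow by expanding
\begin{equation}
{\rm f.p.}\!\int_0^\infty\!{\rm d}\tau\,\frac{e^{\nu\tau}}{(1-e^{-2\tau})^{3/2}}=\frac{\Gamma(-\frac\nu2)\Gamma(-\frac12)}{2\,\Gamma(-\frac{1+\nu}2)}
\end{equation}
in $\nu$. As a check, expanding the all-order result \eqref{pair0} for equal masses gives
\begin{equation}
\ln A^2=\Lambda\nu-\big(\ln2-\tfrac12\ln^22\big)\nu^2+O(\nu^3),
\end{equation}
in agreement with Eq.~\eqref{Ab}.

\begin{thebibliography}{99}
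\bibitem{Jaksch} D. Jaksch \emph{et al.}, Phys. Rev. Lett. \textbf{81}, 3108 (1998).
\bibitem{Albus} A. Albus, F. Illuminati, and J. Eisert, Phys. Rev. A \textbf{68}, 023606 (2003).
\bibitem{Will} S. Will \emph{et al.}, Nature \textbf{465}, 197 (2010).
\bibitem{Best} Th. Best \emph{et al.}, Phys. Rev. Lett. \textbf{102}, 030408 (2009).
\bibitem{MF} A. Mering and M. Fleischhauer, arXiv:1009.1776.
\bibitem{Johnson09} P. R. Johnson, E. Tiesinga, J. V. Porto, and C. J. Williams, New J. Phys. \textbf{11}, 093022 (2009).
\bibitem{Johnson12} P. R. Johnson, D. Blume, X. Y. Yin, W. F. Flynn, and E. Tiesinga, New J. Phys. \textbf{14}, 053037 (2012).
\bibitem{Perlin} M. A. Perlin and A. M. Rey, arXiv:1810.07182.
\bibitem{Buechler} H. P. B\"uchler, Phys. Rev. Lett. \textbf{104}, 090402 (2010).
\bibitem{Adlong} H. S. Adlong, J. Levinsen, and M. M. Parish, arXiv:2409.12908.
\bibitem{Kestner} J. P. Kestner and L.-M. Duan, arXiv:0912.1640.
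\bibitem{Luehmann} D.-S. L\"uhmann, O. J\"urgensen, and K. Sengstock, New J. Phys. \textbf{14}, 033021 (2012).
\bibitem{Bissbort} U. Bissbort, F. Deuretzbacher, and W. Hofstetter, Phys. Rev. A \textbf{86}, 023617 (2012).
\bibitem{Juergensen} O. J\"urgensen, K. Sengstock, and D.-S. L\"uhmann, arXiv:1207.3963.
\bibitem{Dutta} O. Dutta \emph{et al.}, Rep. Prog. Phys. \textbf{78}, 066001 (2015).
\bibitem{Bardeen} J. Bardeen, Phys. Rev. Lett. \textbf{6}, 57 (1961).
\bibitem{Herring} C. Herring, Rev. Mod. Phys. \textbf{34}, 631 (1962).
\bibitem{Rontani} M. Rontani, Phys. Rev. Lett. \textbf{108}, 115302 (2012).
\bibitem{Smirnov} B. M. Smirnov, Phys. Usp. \textbf{44}, 221 (2001).
\bibitem{Zendra} M. Zendra, F. Borgonovi, G. L. Celardo, and S. Gurvitz, arXiv:2307.16737 and arXiv:2409.04311.
\bibitem{Busch} T. Busch, B.-G. Englert, K. Rz\c{a}\.zewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
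\bibitem{Mentink} J. Mentink and S. Kokkelmans, arXiv:0806.4784.
\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2971 (2008).
\bibitem{Werner} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012).
\bibitem{Cramer} M. Cramer, Phys. Rev. Lett. \textbf{106}, 215302 (2011).
\bibitem{Snoek} M. Snoek, I. Titvinidze, I. Bloch, and W. Hofstetter, Phys. Rev. Lett. \textbf{106}, 155301 (2011).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Eq.~28.8.2, with $h=\sqrt s/2$.
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (1964), Tables 20.1 and 20.2.
\end{thebibliography}

\end{document}
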